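# A Short Parity-Check Proof of the Optimal Communication Cost in Heterogeneous Gradient Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahani-Nezhad and Maddah-Ali determined the communication cost of gradient coding with linear encoding, arbitrary data placement, $s$ stragglers and $a$ adversarial workers. It is a fraction $1/(r-s-2a)$ of the gradient length, where $r$ is the smallest number of workers that hold a data partition. We give a short, self-contained proof of this theorem. The workers' messages are chosen so that one fixed Vandermonde matrix maps them to $s+2a$ zeros followed by the aggregated gradient. The zeros repair the missing and false answers, and the remaining entries are the result. The converse is a single dimension count. The proof covers every gradient length, with no divisibility assumption.

## I. Introduction

In distributed training, a master node needs the sum of the gradients that worker nodes compute on parts of a data set. These vectors are long, some workers are slow, and others may answer falsely. Gradient coding [1] protects the sum against slow workers by replicating the data and coding across the partial gradients. In [2], replication is also used to shorten the messages, and in [3] it is used to resist adversaries. Jahani-Nezhad and Maddah-Ali [4] combine these goals and find the optimal linear scheme for every data placement.

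The scheme of [4] rests on a universal polynomial, built from two layers of Lagrange products. One verifies its degree, its values at the workers' points and its values at further decoding points, and then invokes Reed–Solomon decoding. The converse in [4] has two stages, one for the replication and one for the message length. Related constructions [2], [5], [6] also start from a generator matrix, and choose auxiliary coefficients that cancel each partial gradient at the workers that lack it.

In [7], a Singleton-like bound for computing sums is shown to be tight in three-layer networks over finite fields (we rely on the restatement of this result in [8]). In [8], the result is extended to all acyclic networks and applied to gradient coding. That proof reverses a multicast code, selects a subspace that avoids all small error patterns, and designs the source encoders to land in it.

In this paper, we fix a parity-check matrix and prescribe the *syndrome* of the messages. Each partial gradient is written directly on the workers that hold it, so nothing has to be cancelled elsewhere. Syndromes add, so the master obtains the sum.

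The ingredients have precedents. The closest is the protocol of Ramamoorthy, Meng and Girimaji [9], which solves one linear system per partition against a common decoding matrix. There, feedback tells the workers which computations have finished, and adversaries are not considered. Our encoding equation is theirs with $s+2a$ zero constraints added, and these constraints remove the need for feedback and handle the adversaries. Writing a coset on the available positions is the classical method for memories with defective cells [10]–[12]; a worker that lacks a partition acts as a cell stuck at zero. Our scheme can also be viewed as an explicit instance of the plan of [8]. The converse is the Singleton argument [13], whose forms for this problem appear in [4], [7]. We claim neither a new optimum nor a new family of codes. The contribution is the proof.

### A. Summary of the Contributions

- We derive achievability from one matrix equation. The only fact used is that square Vandermonde matrices are invertible (Subsection III-C).
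- We obtain the converse, including the case where no scheme exists, from one dimension count (Subsection III-D).

### B. Notation

We write $[n]=\{1,\dots,n\}$. Bold lower-case letters are vectors and bold upper-case letters are matrices. The $m\times m$ identity matrix is $\mathbf I_m$.

## II. Problem Formulation

We use the model of [4]. There are $N$ workers and $K$ data partitions. Partition $k$ has a partial gradient $\mathbf g_k\in\mathbb R^d$, with $d\ge1$, which is known to the workers in an arbitrary set $\mathcal A_k\subseteq[N]$. Let

$$r=\min_{k\in[K]}|\mathcal A_k|.$$

The message of worker $n$ is a vector $\tilde{\mathbf g}_n\in\mathbb R^C$ that depends linearly on $(\mathbf g_k)_{k:\,n\in\mathcal A_k}$. The integer $C$ is the *communication cost*.

Some $s\le N$ workers, the stragglers, do not answer. At most $a$ of the others, the adversaries, replace their messages by arbitrary vectors. The master sees who answered, but not who is adversarial.

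A cost $C$ is *achievable* if there are linear encoders and a decoder, not necessarily linear, that return

$$\mathbf g=\sum_{k=1}^K\mathbf g_k$$

for all partial gradients, all choices of stragglers and adversaries, and all false answers. The least achievable cost is denoted by $C^*$. Throughout, we put

$$t=s+2a,\qquad m=r-t.$$

## III. Exact Gradient Coding Scheme

We state the theorem and illustrate the idea on an example. The complete proof is then given in Subsections III-C and III-D.

### A. Main Result

**Theorem 1.** *If $r\le s+2a$, no cost is achievable. Otherwise,*

$$C^*=\left\lceil\frac{d}{r-s-2a}\right\rceil .$$

*Remark 1.* In [4, Theorem 1], the formula appears without the ceiling, because the gradients are assumed to split into $r-s-2a$ equal parts. Under that assumption the two formulas coincide.

### B. Motivating Example

Take the placement used in [4], with $N=K=5$, $s=1$, $a=0$ and

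$$\mathcal A_1=\{1,2,3,5\},\qquad \mathcal A_2=\mathcal A_3=\{1,2,4\},\qquad \mathcal A_4=\mathcal A_5=\{1,4,5\}.$$

Here $r=3$. Let $d$ be even, and split each gradient into halves $\mathbf g_k[1]$ and $\mathbf g_k[2]$. We ask for messages of length $d/2$ such that

$$\sum_n\tilde{\mathbf g}_n=\mathbf 0,\qquad \sum_n n\,\tilde{\mathbf g}_n=\mathbf g[1],\qquad \sum_n n^2\,\tilde{\mathbf g}_n=\mathbf g[2].$$

The first equation restores the missing message, and the other two give the result.

The equations are linear, so they can be met for one partition at a time. Each partition has at least three holders, and hence supplies three unknowns for the three equations. For partition 1, workers $1,2,3$ contribute, respectively,

$$-\tfrac52\mathbf g_1[1]+\tfrac12\mathbf g_1[2],\qquad 4\mathbf g_1[1]-\mathbf g_1[2],\qquad -\tfrac32\mathbf g_1[1]+\tfrac12\mathbf g_1[2].$$

The other partitions are treated in the same way, and each worker sends the sum of its contributions.

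### C. General Scheme

Assume $m\ge1$, and let $C=\lceil d/m\rceil$. Let $\mathbf V$ be the $r\times N$ matrix whose $n$th column is $(1,n,\dots,n^{r-1})^{\mathsf T}$. It has the following property.

> **(V)** For $1\le j\le r$, any $j$ columns of $\mathbf V$, restricted to the first $j$ rows, form an invertible matrix.

Indeed, a linear dependence among those rows would be a nonzero polynomial of degree less than $j$ with $j$ distinct roots.

1. **Encoding Phase at the Worker Nodes.** Arrange $\mathbf g_k$ as an $m\times C$ matrix $\mathbf G_k$, padding with zeros if necessary. By (V) with $j=r$, the columns of $\mathbf V$ indexed by $\mathcal A_k$ span $\mathbb R^r$. Hence we can fix an $N\times m$ matrix $\mathbf B_k$ whose rows outside $\mathcal A_k$ are zero and which satisfies

   $$\mathbf V\mathbf B_k=\begin{bmatrix}\mathbf 0_{t\times m}\\ \mathbf I_m\end{bmatrix}.$$

   Worker $n$ sends the $n$th row of $\mathbf Y=\sum_k\mathbf B_k\mathbf G_k$. This row has length $C$ and is a linear function of the gradients that worker $n$ holds. Moreover,

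   $$\mathbf V\mathbf Y=\begin{bmatrix}\mathbf 0_{t\times C}\\ \sum_k\mathbf G_k\end{bmatrix}.\tag{1}$$

2. **Decoding Phase at the Master.** The master picks any $N\times C$ matrix $\mathbf Z$ whose rows agree with all but at most $a$ of the answers, and for which the first $t$ rows of $\mathbf V\mathbf Z$ vanish. Such a matrix exists, since $\mathbf Y$ is one.

   The matrices $\mathbf Z$ and $\mathbf Y$ can differ only at the stragglers and at the workers where one of them disagrees with the answer. Thus $\mathbf Z-\mathbf Y$ has at most $s+a+a=t$ nonzero rows. The first $t$ rows of $\mathbf V(\mathbf Z-\mathbf Y)$ vanish, so (V) with $j=t$ gives $\mathbf Z=\mathbf Y$. (For $t=0$ this is immediate.)

3. **Final Result.** By (1), the last $m$ rows of $\mathbf V\mathbf Z$ form $\sum_k\mathbf G_k$, which lists the entries of $\mathbf g$.

Therefore the cost $\lceil d/m\rceil$ is achievable. ∎

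*Remark 2.* The theorem places no limit on the decoder's running time. Still, $\mathbf Z$ can be found by solving two linear systems per column, using the classical error-locator method [14].

Let $\mathbf y$ be a column of $\mathbf Y$, let $\mathbf z$ be its received version with zeros on the straggler set $\mathcal S$, and let $\sigma(x)=\prod_{n\in\mathcal S}(x-n)$. Choose a nonzero polynomial $\lambda$ of degree at most $a$ such that

$$\sum_n n^i\sigma(n)\lambda(n)z_n=0,\qquad 0\le i<a.$$

This is possible because there are $a$ equations in $a+1$ unknowns. Each $x^i\sigma(x)\lambda(x)$ has degree less than $t$, so by (1) the same equations hold for $\mathbf y$, and hence for $\mathbf z-\mathbf y$.

The numbers $\sigma(n)\lambda(n)(z_n-y_n)$ vanish outside the adversaries, so by (V) they all vanish. Thus $\mathbf z=\mathbf y$ away from the at most $s+a$ roots of $\sigma\lambda$. By (V), the first $t$ equations in (1) determine the remaining entries of $\mathbf y$.

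### D. Converse Proof of Theorem 1

Let $\mu=\max(m,0)$, and consider any linear encoders with $\mu C<d$. We show that no decoder is correct.

Choose $k$ with $|\mathcal A_k|=r$, and set all other partial gradients to zero. Then every worker outside $\mathcal A_k$ has message zero. Fix a set $\mathcal M\subseteq\mathcal A_k$ of $\mu$ workers. Requiring their messages to vanish imposes $\mu C<d$ homogeneous linear equations on $\mathbf g_k$, so there is a solution $\mathbf g_k\neq\mathbf 0$. For this input, at most $r-\mu\le s+2a$ workers have a nonzero message.

Choose the $s$ stragglers to include as many of these workers as possible. At most $2a$ nonzero messages remain. Let $a$ of their senders, or all of them if there are fewer, falsely answer zero. The master now sees at most $a$ nonzero answers.

The same observation arises when every partial gradient is zero and the senders of those nonzero answers are the adversaries. The decoder would have to return both $\mathbf g_k$ and $\mathbf 0$, which is impossible.

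Every achievable cost therefore satisfies $\mu C\ge d$. No cost does so if $m\le0$, and otherwise $C\ge\lceil d/m\rceil$. Together with Subsection III-C, this proves Theorem 1. ∎

*Remark 3.* Both parts of the proof work over any field with at least $N$ elements, after replacing the points $1,\dots,N$ by distinct field elements.

## IV. Conclusion

We reproved the optimal communication cost of heterogeneous gradient coding with stragglers and adversaries. The holders of each partition can realize any syndrome of length $r$. Setting $s+2a$ of its entries to zero protects the messages, and the other $r-s-2a$ entries carry the sum. A dimension count shows that no linear encoding carries more.
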